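\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\renewcommand\AA{\mathbb{A}}
\renewcommand\tt{\mathbf{t}}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\zz{\mathbf{z}}
\newcommand\bb{\mathbf{b}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fB{\mathfrak{B}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Frob{Frob}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{terminology}{Terminology}
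\numberwithin{equation}{section}

\begin{document}

\title{Products of many polynomials represented by norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $K$ be a number field and let $P$ be a polynomial over $\QQ$ in
  $s$ variables. We study the variety defined by
  $P(\tt)=N_{K/\QQ}(\zz)$ when $P$ is a product of arbitrarily many
  irreducible factors, each of which is a norm form or has large Birch
  rank in terms of its own degree. The number of variables does not
  depend on the number of factors, and the factors may intersect in
  any way. For $K$ of large degree with symmetric or alternating Galois
  group, we prove the Hasse principle and weak approximation. We also
  determine the order of magnitude of the number of $\tt$ of bounded
  height for which $P(\tt)$ is a norm.
\end{abstract}

\subjclass[2020]{14G05 (11D57, 11N36, 11P55, 14G12)}

\maketitle

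\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n$, and let
$P\in\QQ[t_1,\dots,t_s]$ be a non-constant polynomial. Do local
conditions decide whether $P$ takes a value that is a norm from $K$?
A basis of $K$ over $\QQ$ turns
\begin{equation}\label{eq:variety}
  P(\tt)=N_{K/\QQ}(\zz)\ne 0
\end{equation}
into a smooth variety $X\subset\AA^{s+n}_\QQ$, and the question is
whether $X$ satisfies the Hasse principle.

A conjecture of Colliot-Th\'el\`ene \cite{CT} predicts that the
Brauer--Manin obstruction accounts for all failures of the Hasse
principle and of weak approximation on a smooth proper model of $X$.
For $s=1$, the known cases include Ch\^atelet surfaces \cite{CSS},
quadratic $P$ with arbitrary $K$ \cite{BHB}, \cite{DSW}, and products
of linear polynomials with arbitrary $K$ \cite{BM}. For quadratic $K$,
one imaginary quadratic factor may be added to the linear ones
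\cite{AW}. Irving \cite{Irv} introduced a sieve method for fields $K$
from which most primes are local norms. Shute \cite{Shu} extended it to
products of arbitrarily many factors of degree at most $2$. He also
allows cubic factors if the exceptional primes lie in few residue
classes.

In several variables, the fibration method treats polynomials that are
quadratic in one of the variables \cite[Corollary~2]{DSW}. For general
irreducible factors of higher degree, one uses the circle method.
Destagnol and Sofos \cite{DS} obtain prime values of one polynomial of
degree $d$ in about $2^{d-1}(d-1)$ variables, and deduce cases of the
conjecture. For a product of $m$ polynomials, Birch's theorem
\cite{Bir} and its refinements give the joint distribution of the
values of the factors. This requires the factors to be suitably
independent, and in particular $m\le s+1$.

\medskip

In this paper, we treat factors of arbitrary degree in the range where
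$m$ is arbitrarily large compared with $s$. Our hypothesis on $P$
concerns one factor at a time. The \emph{Birch rank} $\fB(F)$ of a
form $F\in\QQ[x_0,\dots,x_s]$ is the codimension in $\AA^{s+1}$ of the
locus where all its partial derivatives vanish. We call an irreducible
form $F$ of degree $h$ \emph{admissible} if
\begin{itemize}
\item[(a)] $h\ge2$ and $\fB(F)>2^{h-1}(h-1)$, or
\item[(b)] $F$ is a constant multiple of $N_{E/\QQ}(L(\xx))$, for a
  number field $E$ of degree $h$ and a surjective linear map
  $L:\QQ^{s+1}\to E$.
\end{itemize}
An irreducible polynomial is admissible if its homogenization is.
Every irreducible polynomial of degree at most $2$ is admissible. So
is the equation of any smooth hypersurface of degree $h$ in $\PP^s$,
once $s\ge2^{h-1}(h-1)$.

\begin{theorem}\label{thm:generic}
  There is an absolute constant $C$ with the following property.
  Assume that all irreducible factors of $P$ are admissible. Let $K$ be
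  a number field of degree $n\ge C(\deg P)^4$ whose Galois closure has
  group $S_n$ or $A_n$. Then $X$ and its smooth proper models satisfy
  the Hasse principle and weak approximation.
\end{theorem}

For example, $P=0$ may be the union of any number of smooth cubic
hypersurfaces in $\PP^8$, or of smooth quartic hypersurfaces in
$\PP^{24}$, in any position. The usual arguments from Schinzel's
hypothesis do not apply here, since they need $K$ to be abelian or
close to abelian; see \cite[Section~9]{HW}.

We deduce Theorem~\ref{thm:generic} from a more general result. For a
prime $p$ unramified in $K$, let $f(p)$ be the greatest common divisor
of the residue degrees of the primes of $K$ above $p$. Let $\kappa(K)$
be the density of the primes with $f(p)>1$. This is the invariant
denoted $T(G)$ in \cite{Shu}.

\begin{theorem}\label{thm:main}
  There is an absolute constant $c>0$ with the following property.
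  Assume that the distinct irreducible factors of $P$ are admissible,
  of degrees $d_1,\dots,d_m$. Let $d=\max d_i$ and
  $D=1+d_1+\dots+d_m$. Assume that $K/\QQ$ satisfies the Hasse norm
  principle, that its norm one torus satisfies weak approximation, and
  that
  \begin{equation}\label{eq:small}
    \kappa(K)\,D\,(d+\log D)\le c.
  \end{equation}
  Then $X$ and its smooth proper models satisfy the Hasse principle and
  weak approximation.
\end{theorem}

Condition~\eqref{eq:small} does not involve the coefficients of $P$,
the discriminant of $K$, or the places at which we approximate. For
$s=1$, only factors of degree at most $2$ are admissible, and in that
case Shute \cite[Theorem~1.1]{Shu} has a better numerical condition.
The new cases are those with factors of degree at least $3$.

Serre \cite{Ser} asked how often a variety in a family has a rational
point. Loughran and Smeets \cite{LS} proved a general upper bound for
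the number of everywhere locally soluble fibers, which saves a power
of a logarithm. For our varieties we obtain matching upper and lower
bounds. Let $\cN(B)$ be the number of $\tt\in\QQ^s$ such that
$(1:\tt)\in\PP^s(\QQ)$ has height at most $B$ and
$P(\tt)\in N_{K/\QQ}(K^\times)$.

\begin{theorem}\label{thm:count}
  Under the hypotheses of Theorem~\ref{thm:main}, assume that $X$ has
  points over all completions of $\QQ$. Then, for large $B$,
  \begin{equation*}
    \cN(B)\asymp\frac{B^{s+1}}{(\log B)^{\Delta}},
  \end{equation*}
  where $\Delta$ is the rational number defined
  in~\eqref{eq:Delta}.
\end{theorem}

These results fall short of Colliot-Th\'el\`ene's conjecture in two
respects. For a fixed field $K\neq\QQ$, condition~\eqref{eq:small}
bounds the number of factors. Moreover, we prove nothing about
irreducible polynomials of high degree in one variable.

The strategy of sifting by a sparse set of primes is due to Irving and
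Shute. After removing the small exceptional primes from all factors
simultaneously, we only need upper bounds for the occurrence of a
large exceptional prime, and these involve a single factor. In
Section~\ref{sec:large}, we show that the values of an admissible form
are equidistributed modulo primes of almost the size of the values, on
average and in residue classes of small modulus. As in \cite{DS}, the
Cauchy--Schwarz inequality on the minor arcs halves the number of
variables in Birch's theorem. Section~\ref{sec:sieve} contains the
sieve. The theorems are deduced in Sections~\ref{sec:norms}
and~\ref{sec:count}, and we end with an example.

\begin{terminology}
  A variety $Z$ over $\QQ$ satisfies the Hasse principle if it has a
  rational point whenever it has a point over every completion
  $\QQ_v$. It satisfies weak approximation if $Z(\QQ)$ is dense in
  $\prod_vZ(\QQ_v)$. For smooth integral varieties, the latter property
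  is a birational invariant.

  We write $N=s+1$, $\xx=(x_0,\dots,x_s)$ and
  $\psi(\alpha)=\exp(2\pi i\alpha)$. The distance from $\alpha$ to the
  nearest integer is $\|\alpha\|$. A box is a product of compact
  intervals of positive length. The letters $p$ and $\ell$ denote
  primes, and $B$ is a large parameter. Implied constants may depend on
  all data other than $B$ that have been fixed, while constants called
  absolute depend on nothing.
\end{terminology}

\section{Large prime factors of admissible forms}\label{sec:large}

Fix a box $\cB\subset[-1,1]^N$ with sides of length at most $1$. For
$1\le Q\le B$, each residue class modulo $Q$ contains
\begin{equation}\label{eq:class}
  \vol(\cB)(B/Q)^N+O\big((B/Q)^{N-1}\big)
\end{equation}
points of $B\cB\cap\ZZ^N$. The following result is our only use of
admissibility.

\begin{prop}\label{prop:large}
  Let $F\in\ZZ[\xx]$ be an admissible form of degree $h\le d$ without
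  zeros on $\cB$. Let $0<\delta\le1/4$ and
  \begin{equation}\label{eq:gamma}
    \gamma=\frac{\delta}{2^{d+4}d^2}.
  \end{equation}
  For any set $\cL$ of primes in $(B^{1/4},B^{h-\delta}]$, there exist
  a function $w:B\cB\cap\ZZ^N\to\ZZ_{\ge0}$ and a real number
  $0\le\sigma\le h\sum_{\ell\in\cL}1/\ell$ with the following
  properties.
  \begin{enumerate}
  \item There are $O(B^{N-1/4})$ points $\xx$ such that $w(\xx)=0$ and
    $F(\xx)$ has a prime factor in $\cL$.
  \item For all positive integers $Q\le B^\gamma$ and all
    $\bb\in\ZZ^N$,
    \begin{equation*}
      \sum_{\substack{\xx\in B\cB\cap\ZZ^N\\ \xx\equiv\bb\bmod Q}}w(\xx)
      =\big(\sigma\vol(\cB)+O(B^{-2\gamma})\big)(B/Q)^N.
    \end{equation*}
  \end{enumerate}
  The implied constants do not depend on $\cL$, $Q$ or $\bb$.
\end{prop}

We first recall Birch's form of Weyl's inequality. Given $h\ge2$ and
$H\ge1$, let
\begin{equation*}
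  \fM(R)=\{\beta\in\RR/\ZZ:\ \|q\beta\|\le RH^{-h}
  \text{ for some integer }1\le q\le R\}.
\end{equation*}
This set has measure at most $2R^2H^{-h}$. By Dirichlet's
approximation theorem, it is all of $\RR/\ZZ$ if $R\ge H^{h/2}$.

\begin{lemma}[Birch]\label{lem:birch}
  Let $F\in\ZZ[\xx]$ be a form of degree $h\ge2$, let
  $\omega=\fB(F)/(2^{h-1}(h-1))$, and let $\varepsilon>0$. If
  $1\le R\le H^{h-1}$ and $\beta\notin\fM(R)$, then
  \begin{equation*}
    \sum_{\yy\in\mathcal{C}\cap\ZZ^N}\psi\big(\beta F(\yy)+G(\yy)\big)
    \ll_{F,\varepsilon}H^{N+\varepsilon}R^{-\omega}
  \end{equation*}
  for every box $\mathcal{C}$ with sides at most $H$ and every real
  polynomial $G$ of degree less than $h$.
\end{lemma}

For $G=0$, this is \cite[Lemma~4.3]{Bir} for one form, with
$R=H^{(h-1)\theta}$. The same proof applies for any $G$. Indeed, the
exponential sum enters only through \cite[Lemma~2.1]{Bir}, where the
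phase is differenced $h-1$ times and absolute values are taken. This
removes $G$, and the resulting bound is uniform in the box.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
  By Mertens' theorem, $\sum_{\ell\in\cL}1/\ell\ll1$.

  \medskip

  \noindent\textbf{Case (a).} Let $w(\xx)$ be the number of
  $\ell\in\cL$ dividing $F(\xx)$, and let
  $\sigma=\sum_{\ell\in\cL}1/\ell$. Then (1) is trivial.

  Choose $A$ such that $0<|F(\xx)|\le AB^h$ on $B\cB$. For integers
  $j$ with $0<|j|\le AB^h$, let
  \begin{equation*}
    \phi(j)=\sum_{\ell\in\cL}\Big(\mathbf{1}_{\ell\mid j}-\frac1\ell\Big).
  \end{equation*}
  Such a $j$ has $O(1)$ prime factors exceeding $B^{1/4}$, so
  $\phi(j)\ll1$. Put $H=B/Q$ and
  \begin{equation*}
    T(\alpha)=\sum_{\substack{\xx\in B\cB\cap\ZZ^N\\ \xx\equiv\bb\bmod Q}}
    \psi(\alpha F(\xx)),\qquad
    \Phi(\alpha)=\sum_{0<|j|\le AB^h}\phi(j)\psi(-\alpha j).
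  \end{equation*}
  We have $w(\xx)=\sigma+\phi(F(\xx))$. By~\eqref{eq:class} and
  orthogonality, (2) follows from the estimate
  \begin{equation}\label{eq:goal}
    \int_0^1|T(\alpha)\Phi(\alpha)|\,d\alpha\ll H^NB^{-2\gamma}.
  \end{equation}
  Let $R=B^{\delta/8}$. We call $\alpha$ major if
  $Q^h\alpha\in\fM(R)$, and minor otherwise. Multiplication by $Q^h$
  preserves the measure on $\RR/\ZZ$.

  Write $\xx=\bb+Q\yy$. Then $\yy$ runs over a box with sides at most
  $H$, and $F(\bb+Q\yy)-Q^hF(\yy)$ has degree less than $h$. Hence
  Lemma~\ref{lem:birch} applies to $T(\alpha)$, with $\beta=Q^h\alpha$.
  If $\alpha$ is minor, then $\beta\in\fM(2R')\setminus\fM(R')$ for
  some $R'=2^iR<H^{h/2}\le H^{h-1}$ with $i\ge0$. Since $\omega>1$, we
  obtain
  \begin{equation*}
    \int_{\text{minor}}|T(\alpha)|^2\,d\alpha
    \ll\sum_{i\ge0}(2^iR)^{2-2\omega}H^{2N-h+2\varepsilon}
    \ll R^{2-2\omega}H^{2N-h+2\varepsilon}.
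  \end{equation*}
  Parseval's identity gives $\int_0^1|\Phi|^2\ll B^h$. By the
  Cauchy--Schwarz inequality, the minor $\alpha$ contribute
  \begin{equation*}
    \ll H^{N+\varepsilon}Q^{h/2}R^{1-\omega}
  \end{equation*}
  to~\eqref{eq:goal}. As $\fB(F)$ is an integer, we have
  $\omega-1\ge2^{1-d}/d$, and therefore
  $R^{1-\omega}\le B^{-4d\gamma}$. Since $Q^{h/2}\le B^{d\gamma/2}$,
  the choice $\varepsilon=\gamma$ gives the required bound.

  If $\alpha$ is major, then $\alpha=a/r+\theta$ with integers $a$ and
  $1\le r\le RQ^h$, and $|\theta|\le RB^{-h}$. Here $r<B^{1/4}$, so
  $r$ is coprime to every $\ell\in\cL$. Thus the sum of
  $\mathbf{1}_{\ell\mid j}-1/\ell$ over the integers $j$ in any
  interval and any residue class modulo $r$ is $O(1)$. Summing over
  $\ell$ and the residue classes, and using partial summation, we find
  \begin{equation*}
    \Phi(\alpha)\ll r(1+|\theta|B^h)\,\#\cL\ll R^2Q^hB^{h-\delta}.
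  \end{equation*}
  The major $\alpha$ have measure $O(R^2H^{-h})$, and
  $T(\alpha)\ll H^N$. They therefore contribute
  \begin{equation*}
    \ll H^NR^4Q^{2h}B^{-\delta}\le H^NB^{2d\gamma-\delta/2}
    \le H^NB^{-2\gamma}.
  \end{equation*}
  This proves~\eqref{eq:goal}.

  \medskip

  \noindent\textbf{Case (b).} After scaling $L$, we may assume that
  $L(\ZZ^N)$ is a subgroup of finite index $I$ in the ring of integers
  $\mathcal{O}_E$. For large $B$, the primes in $\cL$ divide neither
  $I$ nor the numerator or denominator of the constant
  $F/N_{E/\QQ}(L)$. For a prime ideal $\fl$ above some $\ell\in\cL$,
  the lattice
  \begin{equation*}
    \Lambda_\fl=\{\xx\in\ZZ^N:L(\xx)\in\fl\}
  \end{equation*}
  then has index $\mathrm{N}\fl$ in $\ZZ^N$.

  By Minkowski's theorem, $\fl$ contains an element $\xi\ne0$ all of
  whose conjugates are $O((\mathrm{N}\fl)^{1/h})$. Multiply $I\xi$ by
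  the elements of a fixed basis of $\mathcal{O}_E$, and lift the
  products to $\ZZ^N$ by a fixed linear section of
  $\ZZ^N\to L(\ZZ^N)$. Together with a fixed basis of
  $\ZZ^N\cap\ker L$, this gives $N$ independent vectors in
  $\Lambda_\fl$ of length $O((\mathrm{N}\fl)^{1/h})$. Hence
  $\Lambda_\fl$ has a fundamental domain of diameter
  $O((\mathrm{N}\fl)^{1/h})$.

  Since $\ell\nmid Q$, the points of $\Lambda_\fl$ congruent to $\bb$
  modulo $Q$ form a coset of $Q\Lambda_\fl$. Provided that
  $Q(\mathrm{N}\fl)^{1/h}\ll B$, the number of them in $B\cB$ is
  \begin{equation}\label{eq:lattice}
    \frac{(B/Q)^N}{\mathrm{N}\fl}
    \Big(\vol(\cB)+O\big(Q(\mathrm{N}\fl)^{1/h}/B\big)\Big).
  \end{equation}
  Let $w(\xx)$ be the number of $\fl$ with $\mathrm{N}\fl\in\cL$ and
  $\xx\in\Lambda_\fl$, and let $\sigma$ be the sum of $1/\mathrm{N}\fl$
  over all $\fl$ with $\mathrm{N}\fl\in\cL$. For these ideals,
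  $Q(\mathrm{N}\fl)^{1/h}/B\le B^{\gamma-\delta/d}\le B^{-2\gamma}$.
  So~\eqref{eq:lattice} gives (2).

  Finally, assume that $w(\xx)=0$ and that $\ell\in\cL$ divides
  $F(\xx)$. Then $\xx\in\Lambda_\fl$ for some $\fl$ above $\ell$ with
  $\ell^2\le\mathrm{N}\fl\ll B^h$, because $L(\xx)\ne0$.
  By~\eqref{eq:lattice} with $Q=1$, the number of such $\xx$ is
  $\ll\sum_{\ell>B^{1/4}}B^N/\ell^2\ll B^{N-1/4}$. This proves (1).
\end{proof}

\section{Sifting by a sparse set of primes}\label{sec:sieve}

We use the following special case of the fundamental lemma of sieve
theory \cite[Lemma~6.8]{FI}.

\begin{lemma}\label{lem:fundamental}
  There is an absolute constant $u\ge2$ with the following property.
  Let $y\ge2$, let $\cQ$ be a set of primes less than $y$, and let
  $\Pi$ be their product. Let $g$ be a multiplicative function on the
  divisors of $\Pi$ with $0\le g(p)<1$ and
  \begin{equation*}
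    \prod_{p\in\cQ,\ p\ge y'}(1-g(p))^{-1}
    \le2\Big(\frac{\log y}{\log y'}\Big)^2\qquad(2\le y'<y).
  \end{equation*}
  Then there are $\lambda_q^\pm\in[-1,1]$, supported on the divisors
  $q\le y^u$ of $\Pi$, such that
  \begin{equation*}
    \sum_{q\mid r}\lambda_q^-\le\mathbf{1}_{r=1}\le\sum_{q\mid r}\lambda_q^+
    \qquad\text{for all }r\mid\Pi,
  \end{equation*}
  and
  \begin{equation*}
    \sum_q\lambda^-_qg(q)\ge\frac12\prod_{p\in\cQ}(1-g(p)),\qquad
    \sum_q\lambda^+_qg(q)\le2\prod_{p\in\cQ}(1-g(p)).
  \end{equation*}
\end{lemma}

Let $F_0,\dots,F_m\in\ZZ[\xx]$ be primitive admissible forms of
degrees $d_0,\dots,d_m$. Put $d=\max d_i$ and $D=\sum d_i$. Let
$\rho_i(p)\le d_i/p$ be the proportion of points of $\FF_p^N$ at which
$F_i$ vanishes. For an element $\tau$ of the absolute Galois group of
$\QQ$, let $\nu_i(\tau)$ be the number of geometric irreducible
components of $F_i=0$ that it fixes. The Lang--Weil estimate gives
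\begin{equation}\label{eq:LW}
  \rho_i(p)=\nu_i(\Frob_p)/p+O(p^{-3/2}).
\end{equation}
The Galois action on the components is transitive, so $\nu_i$ has mean
value $1$. By Chebotarev's theorem with its classical error term,
there is a constant $A_i$ such that
\begin{equation}\label{eq:rho}
  \sum_{p<y}\rho_i(p)=\log\log y+A_i+o(1).
\end{equation}

Let $\cP_0,\dots,\cP_m$ be sets of primes such that
\begin{equation}\label{eq:density}
  \sum_{p\in\cP_i,\ p<y}\frac1p=\kappa_i\log\log y+A_i'+o(1),
  \qquad 0\le\kappa_i\le\kappa.
\end{equation}
Define
\begin{equation*}
  \Omega_p=\{\xx\in\FF_p^N:F_i(\xx)=0\text{ for some $i$ with }p\in\cP_i\},
  \qquad g(p)=\frac{\#\Omega_p}{p^N}.
\end{equation*}
Then
\begin{equation}\label{eq:g}
  g(p)\le\sum_{i:\,p\in\cP_i}\rho_i(p)\le\sum_{i:\,p\in\cP_i}\frac{d_i}p.
\end{equation}

\begin{prop}\label{prop:sieve}
  There is an absolute constant $0<c\le1$ with the following property.
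  Assume that $\kappa D(d+\log D)\le c$, and let $p_0$ be sufficiently
  large in terms of the $F_i$ and $\cP_i$. Let $M$ be a positive
  integer divisible by all primes up to $p_0$, let $\bb\in\ZZ^N$, and
  let $\cB$ be a box as in Section~\ref{sec:large} on which no $F_i$
  vanishes. Put
  \begin{equation*}
    \cA=\{\xx\in B\cB\cap\ZZ^N:\xx\equiv\bb\bmod M\}.
  \end{equation*}
  Then, for large $B$, the number of $\xx\in\cA$ with
  $\xx\bmod p\notin\Omega_p$ for all primes $p\nmid M$ is
  \begin{equation*}
    \gg B^N\prod_{p_0<p<B}(1-g(p))>0.
  \end{equation*}
\end{prop}

\begin{proof}
  We have $\kappa D\le1$. By~\eqref{eq:density} and~\eqref{eq:g}, we
  can choose $p_0>2D$ so large that
  \begin{equation}\label{eq:dimension}
    \prod_{\substack{y'\le p<y\\ p>p_0}}(1-g(p))^{-1}
    \le\sqrt2\,\frac{\log y}{\log y'}\qquad(2\le y'<y).
  \end{equation}
  Let $u$ be as in Lemma~\ref{lem:fundamental}. Put
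  $\delta=1/(120uD)$, define $\gamma$ by~\eqref{eq:gamma}, and let
  \begin{equation*}
    \eta=\frac{\gamma}{2u},\qquad Z=\vol(\cB)(B/M)^N,\qquad
    V=\prod_{p<B^\eta,\ p\nmid M}(1-g(p)).
  \end{equation*}
  By~\eqref{eq:dimension}, we have $V\gg1/\log B$. Hence any error term
  that saves a fixed power of $B$ over $B^N$ is $o(ZV)$.

  For squarefree $q$ coprime to $M$, let $\cA_q$ be the set of
  $\xx\in\cA$ with $\xx\bmod p\in\Omega_p$ for all $p\mid q$. This set
  is cut out by $g(q)q^N$ residue classes modulo $qM$. For
  $q\le B^{1/3}$, it follows from~\eqref{eq:class} that
  \begin{equation}\label{eq:Aq}
    \#\cA_q=g(q)Z+O(qB^{N-1}).
  \end{equation}
  The sum of these error terms over $q\le B^{1/3}$ is $O(B^{N-1/3})$.

  Let $\lambda_q^\pm$ be the weights of Lemma~\ref{lem:fundamental} for
  the primes $p<B^\eta$ not dividing $M$. They are supported on
  $q\le B^{\gamma/2}$. Let $\cS$ be the set of $\xx\in\cA$ that avoid
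  $\Omega_p$ for all these primes. Then
  \begin{equation}\label{eq:lower}
    \#\cS\ge\sum_q\lambda_q^-\#\cA_q\ge\big(\tfrac12+o(1)\big)ZV.
  \end{equation}
  It remains to remove those $\xx\in\cS$ for which some $F_i(\xx)$ has
  a prime factor $\ell\in\cP_i$ with $\ell\ge B^\eta$. We distinguish
  three ranges.

  \medskip

  \noindent\textbf{The range $B^\eta\le\ell\le B^{1/4}$.} For large
  $B$, we have $\ell\nmid qM$ and $q\ell\le B^{1/3}$ whenever
  $\lambda_q^+\ne0$. By~\eqref{eq:Aq}, the number of points removed is
  at most
  \begin{equation*}
    \sum_\ell\sum_q\lambda_q^+\#\cA_{q\ell}
    \le2ZV\sum_{B^\eta\le\ell\le B^{1/4}}g(\ell)+o(ZV).
  \end{equation*}
  By~\eqref{eq:density} and~\eqref{eq:g}, this is at most
  \begin{equation}\label{eq:range1}
    \Big(2\kappa D\log\frac1{4\eta}+o(1)\Big)ZV.
  \end{equation}

  \medskip

  \noindent\textbf{The range $B^{1/4}<\ell\le B^{d_i-\delta}$.} Apply
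  Proposition~\ref{prop:large} to $F_i$ and the primes of $\cP_i$ in
  this range. We obtain a function $w_i$ and a number
  $\sigma_i\le d_i\kappa\log(4d)+o(1)$. Up to $O(B^{N-1/4})$, the
  number of points removed for this $i$ is at most
  \begin{equation*}
    \sum_{\xx\in\cS}w_i(\xx)\le\sum_q\lambda_q^+\sum_{\xx\in\cA_q}w_i(\xx).
  \end{equation*}
  For large $B$, we have $qM\le B^\gamma$. We can therefore apply
  Proposition~\ref{prop:large}(2) to each residue class in $\cA_q$. The
  right hand side becomes
  \begin{equation*}
    \sigma_iZ\sum_q\lambda_q^+g(q)+O(B^{\gamma/2}B^{N-2\gamma})
    \le(2\sigma_i+o(1))ZV.
  \end{equation*}
  Summing over $i$, we remove at most
  \begin{equation}\label{eq:range2}
    \big(2\kappa D\log(4d)+o(1)\big)ZV
  \end{equation}
  points.

  \medskip

  \noindent\textbf{The range $\ell>B^{d_i-\delta}$.} Here we ignore the
  condition $\ell\in\cP_i$. We have $0<|F_i(\xx)|/\ell\ll B^\delta$.
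  So, for large $B$, the integer $F_i(\xx)$ has no prime factor in
  \begin{equation*}
    J=[B^{2\delta},B^{1/(3u)}).
  \end{equation*}
  This interval is disjoint from the range $p<B^\eta$, since
  $\eta<2\delta$.

  We sift $\cA$ by $\Omega_p$ for the primes $p<B^\eta$ not dividing
  $M$, and by the zeros of $F_i$ modulo $p$ for all $p\in J$.
  By~\eqref{eq:rho} and~\eqref{eq:dimension}, the hypothesis of
  Lemma~\ref{lem:fundamental} holds for large $B$, with
  $y=B^{1/(3u)}$. The weights are supported on $q\le B^{1/3}$, and
  \eqref{eq:Aq} holds with the new densities. Using~\eqref{eq:rho}
  again, the number of points removed for this $i$ is at most
  \begin{equation*}
    2ZV\prod_{p\in J}(1-\rho_i(p))+o(ZV)=(12u\delta+o(1))ZV.
  \end{equation*}
  There are at most $D$ values of $i$, so the total is at most
  \begin{equation}\label{eq:range3}
    \big(\tfrac1{10}+o(1)\big)ZV.
  \end{equation}

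  \medskip

  The sum of~\eqref{eq:range1} and~\eqref{eq:range2} is
  $(2\kappa D\log(d/\eta)+o(1))ZV$, where
  \begin{equation*}
    d/\eta=240\,u^2\,2^{d+4}d^3D.
  \end{equation*}
  Thus $\log(d/\eta)$ is at most an absolute constant times
  $d+\log D$. For a sufficiently small absolute constant $c$, we get
  $2\kappa D\log(d/\eta)\le1/10$. By~\eqref{eq:lower}
  and~\eqref{eq:range3}, at least $ZV/4$ points remain when $B$ is
  large. Finally, $V\ge\prod_{p_0<p<B}(1-g(p))$.
\end{proof}

\section{The Hasse principle and weak approximation}\label{sec:norms}

Let $F_1,\dots,F_m\in\ZZ[\xx]$ be the primitive homogenizations of the
distinct irreducible factors of $P$, and let $e_1,\dots,e_m$ be their
multiplicities. Put $F_0=x_0$ and $e_0=-\deg P$. There is an
$a\in\QQ^\times$ such that
\begin{equation}\label{eq:homog}
  P(\tt)=a\prod_{i=0}^mF_i(\xx)^{e_i}
  \qquad\text{for }\tt=(x_1/x_0,\dots,x_s/x_0).
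\end{equation}
If $p$ is unramified in $K$, then an element of $\QQ_p^\times$ is a
norm from $K\otimes_\QQ\QQ_p$ if and only if its valuation is
divisible by $f(p)$. We take
\begin{equation}\label{eq:Pi}
  \cP_i=\{p\text{ unramified in }K:\ f(p)\nmid e_i\}.
\end{equation}
By Chebotarev's theorem, \eqref{eq:density} holds with
$\kappa=\kappa(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $c$ and $p_0$ be as in Proposition~\ref{prop:sieve}. It is enough
  to treat $X$ itself. Let $(\tt_v,\zz_v)\in\prod_vX(\QQ_v)$, let $S$
  be a finite set of places, and choose an open neighborhood
  $W_v\subset X(\QQ_v)$ of $(\tt_v,\zz_v)$ for each $v\in S$. We may
  enlarge $S$ so that it contains the real place, the primes up to
  $p_0$, the primes ramified in $K$, and the primes at which $a$ is not
  a unit.

  The projection $X\to\AA^s_\QQ$ is smooth, so the image $U_v$ of $W_v$
  in $\QQ_v^s$ is open. For each prime $p\in S$, choose a non-zero
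  multiple $\xx_p\in\ZZ_p^N$ of $(1,\tt_p)$. Let $M$ be a high power of
  the product of the primes in $S$, and choose $\bb\in\ZZ^N$ with
  $\bb\equiv\xx_p\bmod M\ZZ_p$ for these primes. Let $\cB$ be a small
  box in $[-1,1]^N$ around a positive multiple of $(1,\tt_\infty)$. We
  can make these choices so that no $F_i$ vanishes on $\cB$, and so
  that every $\xx\in\cA$ gives a point
  $\tt=(x_1/x_0,\dots,x_s/x_0)$ lying in $U_v$ for all $v\in S$.

  By Proposition~\ref{prop:sieve}, for large $B$ there is an
  $\xx\in\cA$ such that $p\nmid F_i(\xx)$ for all $i$ and all
  $p\in\cP_i\setminus S$. For $p\notin S$, each term of
  \begin{equation*}
    v_p(P(\tt))=\sum_{i=0}^me_i\,v_p(F_i(\xx))
  \end{equation*}
  is then divisible by $f(p)$. Hence the fiber $X_\tt$ has a
  $\QQ_p$-point. For $v\in S$, it has a point in $W_v$.

  By the Hasse norm principle, $X_\tt$ has a rational point, so it is
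  isomorphic to the norm one torus. Weak approximation on this torus
  gives a rational point of $X_\tt$ that lies in $W_v$ for all
  $v\in S$.
\end{proof}

Shute shows that $\kappa(K)$ tends to $0$ for $S_n$-extensions of
growing degree \cite{Shu}. We include a short proof of the bound that
we need.

\begin{lemma}\label{lem:symmetric}
  If $K$ has degree $n$ and its Galois closure has group $S_n$ or
  $A_n$, then $\kappa(K)\ll n^{-1/2}$, with an absolute implied
  constant.
\end{lemma}

\begin{proof}
  The number $f(p)$ is the greatest common divisor of the cycle lengths
  of $\Frob_p$. Let $\ell$ be a prime dividing $n$. The proportion of
  elements of $S_n$ with all cycle lengths divisible by $\ell$ is the
  coefficient of $y^n$ in
  \begin{equation*}
    \exp\Big(\sum_{j\ge1}\frac{y^{\ell j}}{\ell j}\Big)=(1-y^\ell)^{-1/\ell}.
  \end{equation*}
  This coefficient is
  \begin{equation*}
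    \frac1n\prod_{1\le j<n/\ell}\Big(1+\frac1{\ell j}\Big)
    \le\frac{(3n)^{1/\ell}}n.
  \end{equation*}
  The prime $2$ contributes $O(n^{-1/2})$, and the odd primes dividing
  $n$ contribute $O(n^{-2/3}\log n)$ in total. The proportion in $A_n$
  is at most twice that in $S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
  The Hasse norm principle and weak approximation on the norm one torus
  hold for extensions of degree $n$ with group $S_n$, by
  Voskresenski\u{\i} and Kunyavski\u{\i} \cite{VK}. They also hold for
  the group $A_n$ with $n\ge5$, by Macedo \cite{Mac}. We have
  $d\le\deg P$ and $D\le1+\deg P$. So Lemma~\ref{lem:symmetric}
  gives~\eqref{eq:small} if $C$ is large enough, and
  Theorem~\ref{thm:main} applies.
\end{proof}

\section{The number of values that are norms}\label{sec:count}

We keep the notation of Section~\ref{sec:norms}. Let $\Gamma$ be the
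Galois group of a finite Galois extension of $\QQ$ that contains $K$
and over which all geometric components of $F_0\cdots F_m=0$ are
defined. For $\tau\in\Gamma$, let $f(\tau)$ be the greatest common
divisor of the lengths of its cycles on the embeddings of $K$. Define
\begin{equation}\label{eq:Delta}
  \Delta=\frac1{\#\Gamma}\sum_{\tau\in\Gamma}\
  \sum_{\substack{0\le i\le m\\ f(\tau)\nmid e_i}}\nu_i(\tau).
\end{equation}
By~\eqref{eq:LW}, \eqref{eq:Pi} and Chebotarev's theorem,
\begin{equation}\label{eq:Deltasum}
  \sum_{p<y}\ \sum_{i:\,p\in\cP_i}\rho_i(p)=\Delta\log\log y+O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
  Let $\cN^*(B)$ be the number of $\xx\in\ZZ^N\cap[-B,B]^N$ such that
  no $F_i(\xx)$ vanishes and the value~\eqref{eq:homog} is a norm from
  $K$. In the proof of Theorem~\ref{thm:main}, we saw that every vector
  given by Proposition~\ref{prop:sieve} has this property. Hence
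  \eqref{eq:g} and~\eqref{eq:Deltasum} show that
  \begin{equation}\label{eq:starlower}
    \cN^*(B)\gg B^N(\log B)^{-\Delta}.
  \end{equation}

  For the upper bound, we sift modulo $p^2$, as in \cite{Ser} and
  \cite{LS}. Let $\Omega'_p$ be the set of $\xx\in(\ZZ/p^2\ZZ)^N$ such
  that $p$ divides $F_i(\xx)$ for some $i$ with $p\in\cP_i$, but $p^2$
  does not divide $F_0(\xx)\cdots F_m(\xx)$. For large $p$, a vector
  reducing to such a class has $v_p(P(\tt))=e_i$, which is not
  divisible by $f(p)$. So it is not counted by $\cN^*(B)$.

  The form $F_0\cdots F_m$ is squarefree, and therefore has
  $O(p^{N-2})$ singular zeros modulo $p$. For a non-singular zero, a
  proportion $1-1/p$ of the lifts are not zeros modulo $p^2$. Thus the
  density $g'(p)$ of $\Omega'_p$ satisfies $g'(p)\le g(p)$ and
  \begin{equation*}
    g'(p)=\sum_{i:\,p\in\cP_i}\rho_i(p)+O(p^{-2}).
  \end{equation*}
  By~\eqref{eq:dimension}, we can apply Lemma~\ref{lem:fundamental} to
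  $g'$ and all sufficiently large primes below $B^{1/(6u)}$. The error
  term for the modulus $q^2$ is $O(q^2B^{N-1})$, and the sum over
  $q\le B^{1/6}$ is $O(B^{N-1/2})$. With~\eqref{eq:Deltasum}, we obtain
  \begin{equation}\label{eq:starupper}
    \cN(B)\le\cN^*(B)\ll B^N(\log 2B)^{-\Delta}\qquad(B\ge1).
  \end{equation}

  Sorting the vectors by the greatest common divisor of their
  coordinates gives $\cN^*(B)=2\sum_{j\le B}\cN(B/j)$. Split this sum
  at $j=B^{1/2}$. Since $N\ge2$, it follows from~\eqref{eq:starupper}
  that the terms with $j>j_0$ contribute
  \begin{equation*}
    \ll j_0^{-1}B^N(\log B)^{-\Delta}+B^{N-1/2}.
  \end{equation*}
  By~\eqref{eq:starlower}, this is at most $\cN^*(B)/2$ for a suitable
  fixed $j_0$ and all large $B$. Then $4j_0\,\cN(B)\ge\cN^*(B)$, which
  gives the lower bound.
\end{proof}

\section{An example}

\begin{example}
  Let $P\in\QQ[t_1,\dots,t_8]$ be the product of the equations of $m$
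  distinct smooth cubic hypersurfaces in $\PP^8_\QQ$. Each factor has
  Birch rank $9$ and is admissible. Let $n>3m$ be a prime, and let
  $K=\QQ(\theta)$ with $\theta^n=\theta+1$. The Galois closure of $K$
  has group $S_n$ \cite{Osa}. As $n$ is prime, $f(p)>1$ exactly when
  $\Frob_p$ is an $n$-cycle, so $\kappa(K)=1/n$. Thus~\eqref{eq:small}
  holds as soon as $n\ge C'm\log(2m)$, for an absolute constant $C'$.
  We assume this.

  There are local points at every place $v$. Indeed, choose
  $\tt_0\in\QQ^8$ at which the leading form of $P$ takes a value
  $b\ne0$, and an integer $j$ with $1+3mj\equiv0\bmod n$. As
  $|y|_v\to\infty$, we have
  \begin{equation*}
    P(b^jy^n\tt_0)=b^{1+3mj}y^{3mn}(1+o(1)).
  \end{equation*}
  For large $|y|_v$, this is an $n$-th power in $\QQ_v^\times$, and
  hence a norm.

  By Theorem~\ref{thm:main}, the rational solutions of
  $P(\tt)=N_{K/\QQ}(\zz)\ne0$ are dense in $\prod_vX(\QQ_v)$. By
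  Theorem~\ref{thm:count},
  \begin{equation*}
    \cN(B)\asymp\frac{B^9}{(\log B)^{(m+1)/n}}.
  \end{equation*}
\end{example}

\end{document}
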